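# Dimension-free and non-uniform Berry–Esseen bounds for stratified permutation statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian, Yang and Ding bounded the Kolmogorov distance between a standardized stratified permutation statistic and the normal law by $CB_3$, where $B_3$ is a third-moment Lyapunov ratio. We show that the error at the point $t$ is at most $CB_3(1+|t|)^{-3}$. More generally, for statistics with values in $\mathbb R^d$, the error on a convex set $A$ is at most $CB_3(1+\operatorname{dist}(0,A))^{-3}$, where $C$ depends neither on the dimension nor on the stratification. We also prove the bound $C\sqrt{B_4}$, which gives convergence in the optimal range $d=o(\sqrt n)$. The proof transfers convex-set bounds for independent sums to permutation statistics, losing only an absolute factor. In particular, it proves Raič's conjectured bound for the multivariate combinatorial central limit theorem.

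## 1. Introduction and results

### 1.1 Setting

Partition $\{1,\dots,n\}$ into strata $I_1,\dots,I_K$ of sizes $n_k\ge2$. (A stratum of size one would contribute only a constant.) Let $\pi$ be uniform among the permutations that preserve every stratum. Given vectors $a_{ij}\in\mathbb R^d$ for $i,j$ in a common stratum, put
$$W=\sum_{i=1}^n a_{i\pi(i)}.$$

Let $Pa$ be the doubly centered array: within each stratum, subtract the row and column means and add the grand mean. Hoeffding's variance formula (see [15, Proposition 1]) gives
$$\operatorname{Cov}W=\sum_k\frac1{n_k-1}\sum_{i,j\in I_k}(Pa)_{ij}(Pa)_{ij}^{\top}.\tag{1}$$
The array is *standardized* if $Pa=a$ and $\operatorname{Cov}W=I$. An affine map brings any $W$ with nonsingular covariance to this form.

For any array $h$, write
$$\mathsf M h=\sum_k\frac1{n_k}\sum_{i,j\in I_k}h_{ij}=\mathbb E\sum_i h_{i\pi(i)},\qquad\text{and put}\qquad B_q=\mathsf M|a|^q .$$
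Here $|\cdot|$ is the Euclidean norm. For matrices and tensors, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Hilbert–Schmidt norm and inner product. Let $Z\sim N(0,I)$ in $\mathbb R^d$, and set
$$\Delta(W)=\sup_A|\mathbb P(W\in A)-\mathbb P(Z\in A)|,$$
where $A$ ranges over convex Borel sets. The letters $C,c$ denote positive absolute constants, and $C$ may change from line to line.

### 1.2 Previous results

**Dimension one.** For $K=1$, Bolthausen [3] proved that the Kolmogorov distance is at most $CB_3$. Explicit constants and Lindeberg-type versions for $K=1$ are in [6, 8, 13]. Tuvaandorj [16] proved a Lindeberg-type limit theorem for general $K$. The main theorem of Tian, Yang and Ding [15] is
$$\sup_t|\mathbb P(W\le t)-\Phi(t)|\le CB_3\quad\text{for every stratification.}\tag{2}$$

For independent sums, Nagaev and Bikelis [2] showed that the Berry–Esseen bound improves by the factor $(1+|t|)^{-3}$. Non-uniform bounds for permutation statistics have been studied, for example in [5]. I know of none of the form $CB_3(1+|t|)^{-3}$ for general arrays, even when $K=1$.

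**Higher dimensions.** For $K=1$, Bolthausen and Götze [4] obtained $\Delta(W)\le C_dB_3$ with $C_d$ unspecified. Raič [11] conjectured that one can take $C_d=Cd^{1/4}$. Wang and Li [17] record this as unproved. For simple random sampling they prove a version with an additional cube-root term.

Bounds in terms of the largest coordinate $b=\max\|a_{ij}\|_\infty$ are in [7, 14] for $K=1$ and in [15, Section 7.2] for general $K$. The last of these contains the term $d^{13/4}b(nb^2+K)$. It is $O(d^{13/4}K/\sqrt n)$ when $b=O(n^{-1/2})$.

**Independent sums.** Let $\kappa_3=\kappa_3(d)$ and $\kappa_4=\kappa_4(d)$ be the smallest numbers $\ge1$ such that
$$\Delta\Big(\sum_l X_l\Big)\le\kappa_3\sum_l\mathbb E|X_l|^3,\qquad \Delta\Big(\sum_l X_l\Big)\le\kappa_4\Big(\sum_l\mathbb E|X_l|^4\Big)^{1/2}\tag{3}$$
for all finite families of independent centered vectors in $\mathbb R^d$ with $\sum_l\operatorname{Cov}X_l=I$. By Cauchy–Schwarz, $\kappa_4\le\sqrt d\,\kappa_3$.

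Bentkus [1] proved $\kappa_3\le Cd^{1/4}$, and Raič [12, Theorem 1.1] proved $\kappa_3\le42d^{1/4}+16$. Two preprints of November 2026 remove the dependence on $d$. Ling [9, Theorem 1.1] proves $\kappa_3\le980$. Zhilova [18, Theorems 1.1 and 1.2] proves $\kappa_3<49.7$ and
$$\kappa_4(d)<16.88\quad\text{for all }d.\tag{4}$$

### 1.3 New results

For $s>0$ and $x\ge0$ let $\psi_s(x)=x^2\min\{1,x,x^2/s\}$. Define
$$\varepsilon=\min\Big\{1,\ \inf_{s>0}\big(s+\mathsf M\psi_s(|a|)\big)\Big\},\qquad \nu(y)=\mathsf M\mathbf 1\{|a|>y\}.$$
Then
$$\varepsilon\le\mathsf M\min\{|a|^2,|a|^3\}\le B_3,\qquad \varepsilon\le2B_q^{1/(q-2)}\quad(3\le q\le4).\tag{5}$$
For the first bound, let $s\to0$. For the second, use $\psi_s(x)\le x^qs^{3-q}$ with $s=B_q^{1/(q-2)}$.

**Theorem 1.** *There are absolute constants $C>0$ and $c\in(0,1]$ such that the following holds in every dimension, for every stratification and every standardized array. If $A$ is a nonempty convex Borel set, $r=\operatorname{dist}(0,A)$ and $y\ge1$, then*
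$$|\mathbb P(W\in A)-\mathbb P(Z\in A)|\le C\,\varepsilon\,(2y)^{1-cr/y}+\nu(y).$$

**Corollary 2.** *In the same setting, put $R=1+\operatorname{dist}(0,A)$.*

*(a) We have $\Delta(W)\le C\varepsilon$. Hence $\Delta(W)\le CB_q^{1/(q-2)}$ for $3\le q\le4$, and in particular*
$$\Delta(W)\le C\min\{B_3,\sqrt{B_4}\}.$$

*(b) We have*
$$|\mathbb P(W\in A)-\mathbb P(Z\in A)|\le C\,\mathsf M\min\Big\{\frac{|a|^2}{R^2},\frac{|a|^3}{R^3}\Big\}\le\frac{CB_3}{R^3}.$$
*In particular, for $d=1$ and every real $t$,*
$$|\mathbb P(W\le t)-\Phi(t)|\le\frac{C}{(1+|t|)^3}\sum_k\frac1{n_k}\sum_{i,j\in I_k}|a_{ij}|^3 .$$

*(c) For every $p>0$, $\ |\mathbb P(W\in A)-\mathbb P(Z\in A)|\le C_p(\varepsilon+B_p)R^{-p}$, where $C_p$ depends only on $p$.*

Part (b) strictly strengthens (2) already in dimension one. Part (a) gives Raič's conjectured bound without the factor $d^{1/4}$, for all stratifications. To my knowledge, both conclusions are new even for $K=1$.

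Since $B_2\le d$, part (a) also gives
$$\Delta(W)\le C\sqrt d\,\max|a_{ij}|\le C\,d\,b .\tag{6}$$
This replaces the rate $d^{13/4}K/\sqrt n$ of [15] by $d/\sqrt n$. Section 6 shows that the orders are sharp. I have not computed numerical values for the constants.

**Example: stratified sampling and experiments.** Draw a simple random sample with fraction $p_k$ from each stratum. Let $W$ be the sum of the sampled vectors $x_i$, where the $x_i$ are centered within strata and $\operatorname{Cov}W=I$. Here $a_{ij}=x_i(\mathbf 1\{j\in T_k\}-p_k)$ for a fixed set $T_k\subset I_k$ of size $p_kn_k$. Corollary 2 applies with
$$B_q\le\sum_kp_k(1-p_k)\sum_{i\in I_k}|x_i|^q\qquad(q\ge2).$$
For $K=1$ and $q=3$, this proves and improves the bound that [17] states conditionally on Raič's conjecture.

### 1.4 The transfer theorem

The proof below establishes the following statement, which uses no bound on $\kappa_3$ or $\kappa_4$.

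**Theorem 3.** *The inequality of Theorem 1 holds with $\varepsilon$ replaced by $\delta=\min\{\kappa_4\varepsilon,\ \kappa_3B_3\}$.*

Theorem 1 follows from Theorem 3 and (4). This is the only place where a result from a preprint is needed. For $d=1$, the classical Berry–Esseen theorem suffices. Raič's conjectured bound $Cd^{1/4}B_3$ follows from Theorem 3 with $y=1$ and the published bound of [12].

The proof has three steps.

1. We pair the units within strata and swap at random those pairs whose swap changes $W$ only slightly. This exhibits a conditional Rademacher sum inside $W$ that carries a fixed share of the variance in every direction.
2. We replace this sum by a Gaussian vector. Exponential tilting retains the tail decay.
3. The Gaussian vector smooths the indicator of $A$. We treat the remaining, dependent part of $W$ by Stein's method.

For independent sums, the scheme of random swaps, a cutoff, a conditional Rademacher bound and a smooth comparison appears in Zhilova [18]. The coupling in Section 2 is a variant of Bolthausen's iterated coupling [3]. Truncation combined with tilting is classical; see Nagaev [10]. The main work here is Lemma 6, a weighted and dimension-free smooth comparison under permutation dependence.

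## 2. A coupling

Let $\sigma,\tau$ be independent uniform stratum-preserving permutations, and write $\omega=(\sigma,\tau)$. Since $\tau\circ\sigma^{-1}$ is uniform, we may take $W=\sum_i a_{\sigma(i)\tau(i)}$. For all $i,j\in I_k$, equal or not, the pair $(\sigma(i),\tau(j))$ is uniform on $I_k^2$.

Split each stratum, once and for all, into $\lfloor n_k/2\rfloor$ pairs and at most one singleton. Call these sets *cells*.

A *cell sum* is a sum $S=\sum_eX_e$ over the cells $e$, where $X_e=X_e(\omega)$ takes values in a Euclidean space and depends only on the restriction $\omega|_e$. It is *dominated* by a nonnegative array $h$ if
$$|X_e|\le\sum_{i,j\in e}h_{\sigma(i)\tau(j)}\quad\text{for every cell }e.$$

Call $\phi:[0,\infty)\to[0,\infty)$ *moderate* if it is nondecreasing and $\phi(tx)\le t^4\phi(x)$ for $t\ge1$. The functions $x^2$ and $\psi_s$ are moderate.

**Lemma 4.** *There is an absolute integer $N\geq 1$ with the following property. Let $S$ be a cell sum dominated by $h$. For each cell $e$ there are random vectors $\xi,S_0,\dots,S_4$, depending on $e$, where $\xi$ is the difference of two independent copies of $X_e$. With*
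$$D_j=S_{j-1}-S_j,\qquad L_j=|\xi|+|D_1|+\dots+|D_j|,$$
*they satisfy:*

*(a) Each $S_j$ has the law of $S$. For $j\ge1$, $S_j$ is independent of $(\xi,D_1,\dots,D_{j-1})$.*

*(b) For every vector field $F$,*
$$\mathbb E[(S-\mathbb ES)\cdot F(S)]=\sum_e\mathbb E\big[\xi\cdot(F(S_0)-F(S_1))\big].$$

*(c) $L_4\le N\max h$, and $\sum_e\mathbb E\phi(L_4)\le N^5\,\mathsf M\phi(h)$ for every moderate $\phi$.*

*Proof.* Fix $e\subset I_k$. Put $J_0=e$ and $\omega^0=\omega$. For $j=1,\dots,4$, proceed as follows.

Given $J=J_{j-1}$, use fresh randomness to choose two independent uniform injections $\alpha_j,\beta_j:J\to I_k$. Extend $\alpha_j$ to a permutation by mapping $\alpha_j(J)\setminus J$ increasingly onto $J\setminus\alpha_j(J)$ and fixing all remaining points. Extend $\beta_j$ in the same way. Let $J_j$ be the union of the cells that meet $J\cup\alpha_j(J)\cup\beta_j(J)$, and set
$$\omega^j=(\sigma^j,\tau^j)=(\sigma^{j-1}\circ\alpha_j^{-1},\ \tau^{j-1}\circ\beta_j^{-1}).$$
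Then $|J_j|\le5|J_{j-1}|$, and $\omega^j=\omega^{j-1}$ outside $J_j$.

Put $S_j=S(\omega^j)$ and $\xi=X_e(\omega)-X_e(\omega')$, where $\omega'$ is a copy of $\omega$ independent of everything else. Then
$$D_j=\sum_{e'\subset J_j}\big(X_{e'}(\omega^{j-1})-X_{e'}(\omega^j)\big).\tag{7}$$
Let $\Theta_j=(\alpha_l,\beta_l)_{l\le j}$. Since $\Theta_4$ is independent of $\omega$, each $\omega^j$ is uniform given $\Theta_4$.

(a) Condition on $\Theta_{j-1}$, which determines $J_{j-1}$. Then $\omega^j$ is uniform and independent of $(\alpha_j,\beta_j)$. Given also $\omega^j$, the restriction
$$\omega^{j-1}|_{J_{j-1}}=(\sigma^j\circ\alpha_j,\ \tau^j\circ\beta_j)|_{J_{j-1}}$$
is a pair of independent uniform injections. This law does not depend on $\omega^j$. Hence $\omega^j$ is independent of
$$\big(\Theta_{j-1},\ \omega^{j-1}|_{J_{j-1}},\ \omega'\big).$$
For $l\le j-1$, the permutations $\alpha_l,\beta_l$ map $J_{j-1}$ onto itself. The displayed triple therefore determines $\omega^l|_{J_{j-1}}$ for all $l\le j-1$. So it determines $\xi$ and, by (7), also $D_1,\dots,D_{j-1}$.

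(b) We have $\mathbb E[\xi\cdot F(S_0)]=\mathbb E[(X_e-\mathbb EX_e)\cdot F(S)]$. By (a), $\mathbb E[\xi\cdot F(S_1)]=0$. Now sum over $e$.

(c) Condition on $\Theta_4$. By (7) and $|J_4|\le2\cdot5^4$, the variable $L_4$ is bounded by a sum of at most $N$ entries of $h$, with $N$ absolute. Each entry has an index that is uniform on $I_k^2$. A moderate $\phi$ satisfies $\phi(x_1+\dots+x_m)\le N^4\sum_l\phi(x_l)$ for $m\le N$. Thus
$$\mathbb E\phi(L_4)\le N^5n_k^{-2}\sum_{i,j\in I_k}\phi(h_{ij}).$$
The stratum $I_k$ has at most $n_k$ cells, so summing over $e$ proves (c). ∎

The construction works for strata of every size. Taking $F(x)=x$ in (b) and $\phi(x)=x^2$ in (c) gives
$$\mathbb E|S-\mathbb ES|^2\le C\,\mathsf Mh^2.\tag{8}$$

## 3. Weighted comparison lemmas

Fix $y\ge1$, $r\ge0$ and $u\in\mathbb R^d$ with $|u|\le1$. With $N$ from Lemma 4, define
$$\lambda=\frac{\log(2y)}{2Ny}\le1,\qquad w(x)=\exp\big(\lambda(u\cdot x-r)\big).\tag{9}$$
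Note that $\exp(2\lambda Ny)=2y$. The choice $u=0$ gives $w\equiv1$.

In Lemmas 5 and 6, $a$ is any array, not necessarily centered, such that
$$|a_{ij}|\le y\ \text{ for all }i,j,\qquad \mathsf M[aa^\top]\preceq I.\tag{10}$$
An $\mathbb R^d$-valued cell sum $S=\sum_e X_e$ is *controlled by $a$* if, for every $z\in\mathbb R^d$, the cell sum $\sum_e z\cdot X_e$ is dominated by $|z\cdot a|$. Such an $S$ is dominated by $|a|$.

**Lemma 5 (exponential moments).** *If $S$ is controlled by $a$, then $\mathbb E\exp(t\,u\cdot(S-\mathbb ES))\le C$ for $0\le t\le2\lambda$.*

*Proof.* Apply Lemma 4 to the scalar cell sum $u\cdot S$ with $h=|u\cdot a|$. Here $h\le y$ and $\mathsf Mh^2\le1$. Let $m=u\cdot\mathbb ES$, and let $\varphi(t)$ be the expectation to be bounded. By Lemma 4(b) and the mean value theorem,
$$\varphi'(t)=\sum_e\mathbb E\big[\xi\,(\mathrm e^{t(S_0-m)}-\mathrm e^{t(S_1-m)})\big]\le t\,\mathrm e^{tNy}\sum_e\mathbb E\big[|\xi||D_1|\,\mathrm e^{t(S_2-m)}\big].$$
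By Lemma 4(a) and (c), the right side is at most $Cty\,\varphi(t)$. Hence $\log\varphi(t)\le Cy\lambda^2\le C$. ∎

For $0<s\le1$ we shall use
$$\psi_s(x)=x^4/s\quad(x\le s),\qquad \psi_s(x)=x^2\min\{1,x\}\ge sx^2\quad(x\ge s).\tag{11}$$

**Lemma 6 (smooth comparison).** *Let $0<s\le1$ and $\mathsf M\psi_s(|a|)\le s$. Let $S$ be controlled by $a$, with mean $\mu$ and covariance $\Gamma$, and let $G\sim N(\mu,\Gamma)$. If $f\in C^4(\mathbb R^d)$ satisfies $\|\nabla^jf\|\le w$ for $0\le j\le4$, then*
$$|\mathbb Ef(S)-\mathbb Ef(G)|\le C\,s\,y\,w(\mu).$$

*Proof.* **Interpolation.** For $0\le t\le1$ put
$$G_t(x)=\mu+t(x-\mu)+\sqrt{1-t^2}\,(G-\mu),\qquad F_t(x)=\mathbb E(\nabla f)(G_t(x)).$$
For $0<t<1$, Gaussian integration by parts gives
$$\frac{d}{dt}\mathbb Ef(G_t(x))=(x-\mu)\cdot F_t(x)-\langle\Gamma,\nabla F_t(x)\rangle .$$
It therefore suffices to fix $t$, write $F=F_t$, and bound
$$\mathcal E=\mathbb E\big[(S-\mu)\cdot F(S)-\langle\Gamma,\nabla F(S)\rangle\big].$$

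We regard $\nabla^jF$ as a symmetric $(j+1)$-linear form. Put $\bar w(x)=\mathbb Ew(G_t(x))$. Then $\|\nabla^jF\|\le\bar w$ for $j=1,2,3$, and $\bar w(x+z)\le\mathrm e^{\lambda|z|}\bar w(x)$. By (8), $u^\top\Gamma u\le C$. Together with Lemma 5, this gives
$$\mathbb E\bar w(S)\le Cw(\mu).\tag{12}$$

**Expansion.** Apply Lemma 4 to $S$ with $h=|a|$. Part (b), for linear vector fields, shows that $\Gamma=\sum_e\mathbb E[\xi D_1^\top]$. Since $S_2$ is independent of $(\xi,D_1)$, we obtain $\mathcal E=\sum_e\mathbb EQ$, where
$$Q=\xi\cdot(F(S_0)-F(S_1))-\nabla F(S_2)[\xi,D_1].$$
With $z_\theta=D_2+\theta D_1$, this has the two forms
$$Q=\int_0^1\big(\nabla F(S_2+z_\theta)-\nabla F(S_2)\big)[\xi,D_1]\,d\theta=\int_0^1\!\!\int_0^1\nabla^2F(S_2+\theta'z_\theta)[\xi,D_1,z_\theta]\,d\theta'd\theta.\tag{13}$$

The convex hull of $S_0,\dots,S_3$ lies within distance $Ny$ of $S_4$. On this hull, the first three derivatives of $F$ are therefore bounded in norm by $w^*=2y\,\bar w(S_4)$. Put
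$$U=\mathbf 1\{L_2\le s\}\;D_1\otimes(D_2+\tfrac12D_1).$$
We claim that
$$\big|Q-\langle\nabla^2F(S_3),\xi\otimes U\rangle\big|\le2w^*\psi_s(L_3).\tag{14}$$

- If $L_2>s$, then $U=0$. By (13) and (11), $|Q|\le w^*L_2^2\min\{2,L_2\}\le2w^*\psi_s(L_2)\le2w^*\psi_s(L_3)$.
- If $L_2\le s$, replace the point $S_2+\theta'z_\theta$ in (13) by $S_3$. This bounds the left side of (14) by $w^*L_2^3\min\{2,L_3\}$. When $L_3\le s$, this is at most $w^*L_3^4\le w^*\psi_s(L_3)$. When $L_3>s$, it is at most $2w^*s^3=2w^*\psi_s(s)\le2w^*\psi_s(L_3)$.

This proves (14). Now $S_4$ is independent of $L_3$, and $S_3$ is independent of $(\xi,U)$. Put $H=\mathbb E\nabla^2F(S)$. Then (12), (14) and Lemma 4(c) give
$$\Big|\mathcal E-\sum_e\mathbb E\langle H,\xi\otimes U\rangle\Big|\le Csy\,w(\mu),\qquad\|H\|\le Cw(\mu).\tag{15}$$

**The cubic term.** For $z\in\mathbb R^d$, control by $a$ and (10) give
$$\sum_e\mathbb E(z\cdot\xi)^2\le2\sum_e\mathbb E(z\cdot X_e)^2\le32\,\mathsf M(z\cdot a)^2\le32|z|^2 .$$
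View $H$ as a linear map from vectors to matrices. It follows that $\sum_e\mathbb E\|H\xi\|^2\le32\|H\|^2$.

Also $\|U\|^2\le L_2^4\mathbf 1\{L_2\le s\}\le s\psi_s(L_2)$, so $\sum_e\mathbb E\|U\|^2\le Cs^2$ by Lemma 4(c). By Cauchy–Schwarz,
$$\Big|\sum_e\mathbb E\langle H\xi,U\rangle\Big|\le Cs\|H\|.$$
Together with (15), this gives $|\mathcal E|\le Csy\,w(\mu)$. ∎

**Lemma 7 (Gaussian smoothing).** *Let $g$ be measurable with $0\le g\le w$. For $\frac1{16}I\preceq\Gamma\preceq2I$ put $g_\Gamma(x)=\mathbb Eg(x+\Gamma^{1/2}Z)$. For $\Gamma,\Gamma'$ in this range,*
$$\|\nabla^jg_\Gamma\|\le Cw\quad(0\le j\le4),\qquad|g_\Gamma-g_{\Gamma'}|\le C\|\Gamma-\Gamma'\|\,w.$$

*Proof.* Let $\mathcal H_j$ be the $j$-th Hermite tensor. It satisfies $\mathbb E\langle T,\mathcal H_j(Z)\rangle^2=j!\,\|T\|^2$ for symmetric tensors $T$. Differentiating the Gaussian density gives
$$\nabla^jg_\Gamma(x)=(\Gamma^{-1/2})^{\otimes j}\,\mathbb E\big[g(x+\Gamma^{1/2}Z)\mathcal H_j(Z)\big].$$
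By duality and Cauchy–Schwarz, its norm is at most
$$4^j\sqrt{j!}\,\big(\mathbb Ew(x+\Gamma^{1/2}Z)^2\big)^{1/2}\le Cw(x).$$
For the second claim, put $\Gamma_t=\Gamma+t(\Gamma'-\Gamma)$ and integrate the identity $\frac d{dt}g_{\Gamma_t}=\frac12\langle\Gamma'-\Gamma,\nabla^2g_{\Gamma_t}\rangle$ over $[0,1]$. ∎

From now on $A$ is a convex Borel set with $\mathbf 1_A\le w$, and
$$f_\Gamma(x)=\mathbb P(x+\Gamma^{1/2}Z\in A).$$
Lemma 7 applies to $f_\Gamma$.

**Lemma 8 (weighted Rademacher bound).** *Let $v_l$ be finitely many fixed vectors, and let $\chi_l$ be independent uniform signs. Put*
$$V=\sum_lv_lv_l^\top,\qquad\rho=\Big(\sum_l|v_l|^4\Big)^{1/2},\qquad\zeta=\min\Big\{\kappa_4\rho,\ \kappa_3\sum_l|v_l|^3\Big\}.$$
*If $\frac18I\preceq V\preceq2I$ and $\rho\le\frac18$, then for all $x$,*
$$\Big|\mathbb P\Big(x+\sum_l\chi_lv_l\in A\Big)-f_V(x)\Big|\le C(\rho+\zeta)\,w(x).$$

*Proof.* The function $g=\mathbf 1_A/w$ takes values in $[0,1]$. Its superlevel sets $\{g>\theta\}=A\cap\{w<1/\theta\}$, $\theta>0$, are convex.

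Put $t_l=\lambda u\cdot v_l$, so that $|t_l|\le|v_l|$ and $\sum_lt_l^2\le2$. Let $\tilde{\mathbb E}$ denote expectation when the signs are independent with means $\tanh t_l$. Exponential tilting gives
$$\mathbb P\Big(x+\sum_l\chi_lv_l\in A\Big)=w(x)\Big(\prod_l\cosh t_l\Big)\,\tilde{\mathbb E}\,g\Big(x+\sum_l\chi_lv_l\Big),$$
$$f_V(x)=w(x)\exp\Big(\tfrac12\sum_lt_l^2\Big)\,g_V(x+\lambda Vu).$$
Since $0\le t^2/2-\log\cosh t\le t^4/12$, the two middle factors are at most $\mathrm e$ and differ by at most $C\rho^2$.

Under the tilted law, $\sum_l\chi_lv_l$ has mean and covariance
$$\tilde\mu=\sum_lv_l\tanh t_l,\qquad\tilde V=\sum_l(1-\tanh^2t_l)\,v_lv_l^\top .$$
The inequalities $|\tanh t-t|\le|t|^3$ and $|\tanh t|\le|t|$ give $|\tilde\mu-\lambda Vu|\le\rho^2$ and $\|\tilde V-V\|\le\rho^2$. In particular, $\frac1{16}I\preceq\tilde V\preceq2I$.

Apply (3), under the tilted law, to the vectors $\tilde V^{-1/2}(\chi_l-\tanh t_l)v_l$, whose norms are at most $8|v_l|$. Integrating over the superlevel sets of $g$ gives
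$$\Big|\tilde{\mathbb E}\,g\Big(x+\sum_l\chi_lv_l\Big)-g_{\tilde V}(x+\tilde\mu)\Big|\le512\,\zeta.$$
Finally, Lemma 7 with the weight $1$ gives $|g_{\tilde V}(x+\tilde\mu)-g_V(x+\lambda Vu)|\le C\rho^2$. Combining these estimates proves the lemma. ∎

## 4. Proof of Theorem 3

Let $a$ be standardized. We may assume $\nu(y)\le1$, since otherwise there is nothing to prove.

If $r=0$, take $u=0$. If $r>0$, take $u=x_0/r$, where $x_0$ is the point of the closure of $A$ nearest to the origin. In both cases $u\cdot x\ge r$ on $A$, so the weight (9) satisfies $\mathbf 1_A\le w$.

### Step 1. Truncation

Put $a'=a\mathbf 1\{|a|\le y\}$ and $a''=a-a'$. Let $W'=\sum_ia'_{\sigma(i)\tau(i)}$, with mean $\mu$ and covariance $\Sigma$.

By the union bound, $\mathbb P(W\ne W')\le\nu(y)$. Also $\mathrm e^{-\lambda r}=(2y)^{-cr/y}$ with $c=1/(2N)$. It therefore suffices to prove
$$|\mathbb P(W'\in A)-\mathbb P(Z\in A)|\le C\,\delta\,y\,\mathrm e^{-\lambda r}.\tag{16}$$

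By (1), $\mathsf M[aa^\top]\preceq I$. Hence $a'$ satisfies (10), and $W'$ is a cell sum controlled by $a'$. Since $\mu=-\mathsf Ma''$, Cauchy–Schwarz gives
$$|u\cdot\mu|\le\big(\nu(y)\,\mathsf M(u\cdot a)^2\big)^{1/2}\le1 .$$
Using Lemma 5, we get
$$w(\mu)\le C\mathrm e^{-\lambda r},\qquad\big(\mathbb Ew(W')^2\big)^{1/2}\le C\mathrm e^{-\lambda r}.\tag{17}$$

By (5), $\varepsilon\le\delta$. Both probabilities in (16) are at most $C\mathrm e^{-\lambda r}$, because $\mathbf 1_A\le w$. So (16) holds if $\varepsilon\ge1/512$.

Assume now that $\varepsilon<1/512$. We have $\varepsilon\ge\min\{1,\mathsf M\psi_1(|a|)\}>0$. Put $s=512\varepsilon\in(0,1)$. Some $s_0>0$ satisfies $s_0+\mathsf M\psi_{s_0}(|a|)\le2\varepsilon$. Since $s\ge s_0$ and $\psi_s$ is nonincreasing in $s$,
$$\mathsf M\psi_s(|a'|)\le\mathsf M\psi_s(|a|)\le s/256 .\tag{18}$$

The nonzero entries of $a''$ have norm greater than $1$. So (11) and (18) give
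$$|\mu|\le\mathsf M|a''|\le\mathsf M|a''|^2\le s/256 .$$

To estimate $\Sigma$, equip scalar arrays with the inner product
$$[g,h]=\sum_k\frac1{n_k-1}\sum_{i,j\in I_k}g_{ij}h_{ij},$$
for which $P$ is an orthogonal projection. Fix $z\in\mathbb R^d$, and put $g=z\cdot a$ and $h=z\cdot a''$. Then $Pg=g$ and $[g,Ph]=[g,h]=[h,h]$. By (1),
$$z^\top\Sigma z=[g-Ph,g-Ph]=|z|^2-2[h,h]+[Ph,Ph].$$
This lies between $|z|^2-2[h,h]$ and $|z|^2$. Hence $I-\Sigma\succeq0$ and $\operatorname{tr}(I-\Sigma)\le4\mathsf M|a''|^2\le s/64$. In summary,
$$|\mu|+\|I-\Sigma\|\le s,\qquad\tfrac34I\preceq\Sigma\preceq I.\tag{19}$$

### Step 2. A Rademacher sum inside $W'$

For a pair cell $e=\{i,j\}$ put
$$b_e=\tfrac12\big(a'_{\sigma(i)\tau(i)}+a'_{\sigma(j)\tau(j)}-a'_{\sigma(i)\tau(j)}-a'_{\sigma(j)\tau(i)}\big).$$
For a singleton put $b_e=0$. Define
$$v_e=b_e\mathbf 1\{|b_e|\le s\},\qquad Y=W'-\sum_ev_e .$$
Let $V,\rho,\zeta$ be the quantities of Lemma 8 for the random vectors $v_e$, and put $\bar V=\mathbb EV$.

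A cell contributes to $Y$ either what it contributes to $W'$, or half the sum of the four entries appearing in $b_e$. So $Y$ is a cell sum controlled by $a'$.

For a pair $e=\{i,j\}$, consider the map that swaps $\tau(i)$ and $\tau(j)$ if $|b_e|\le s$, and does nothing otherwise. A swap changes $b_e$ to $-b_e$. The map is therefore an involution, and so preserves the uniform law of $\omega$. It changes the sign of $v_e$, and it fixes $Y$ and every other $v_{e'}$.

Composing these maps shows that, for independent uniform signs $\chi_e$ independent of $\omega$,
$$W^*:=Y+\sum_e\chi_ev_e\quad\text{has the law of }W'.$$
In particular,
$$\mathbb EY=\mu,\qquad\operatorname{Cov}Y+\bar V=\Sigma.\tag{20}$$

### Step 3. The conditional covariance

Let $\Sigma_k$ be the $k$-th term of (1) for the array $a'$, so that $\Sigma=\sum_k\Sigma_k$. The vector $b_e$ is unchanged if $a'$ is replaced by $\hat a=Pa'$. Since the row and column sums of $\hat a$ vanish,
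$$\sum_{i,j,p,q\in I_k}(\hat a_{ip}+\hat a_{jq}-\hat a_{iq}-\hat a_{jp})^{\otimes2}=4n_k^2(n_k-1)\Sigma_k .$$
Terms with $i=j$ or $p=q$ are zero, and there are $n_k^2(n_k-1)^2$ other quadruples. Thus $\mathbb E[b_eb_e^\top]=\Sigma_k/(n_k-1)$ for each pair $e\subset I_k$. There are at least $(n_k-1)/2$ such pairs, so
$$\sum_e\mathbb E[b_eb_e^\top]\succeq\tfrac12\Sigma\succeq\tfrac38I.$$

The norm $|b_e|$ is at most twice the largest norm of its four entries. With (18), this gives
$$\sum_e\mathbb E\psi_s(|b_e|)\le32\,\mathsf M\psi_s(|a'|)\le s/8,\qquad\sum_e\mathbb E|b_e|^3\le16B_3 .$$
By (11), it follows that $\sum_e\mathbb E[|b_e|^2\mathbf 1\{|b_e|>s\}]\le1/8$ and $\mathbb E\rho^2\le s^2/8$. The first of these bounds, together with (19) and (20), yields
$$\tfrac14I\preceq\bar V\preceq I.\tag{21}$$

Both $V$ and $\sum_e|v_e|^3$ are cell sums dominated by $h=4\min\{s,|a'|\}^2$. By (11), $h^2\le16s\,\psi_s(|a'|)$. Hence (8) gives
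$$\mathbb E\|V-\bar V\|^2\le Cs^2,\qquad\mathbb E\Big(\sum_e|v_e|^3\Big)^2\le(16B_3)^2+Cs^2\le CB_3^2,$$
where the last step uses $s=512\varepsilon\le512B_3$.

Put $\eta=\rho+\|V-\bar V\|$. We have shown that $\mathbb E\eta^2\le Cs^2$ and $\mathbb E\zeta^2\le C\min\{\kappa_4s,\kappa_3B_3\}^2$. Therefore
$$\mathbb E(\eta+\zeta)^2\le C\delta^2.\tag{22}$$

### Step 4. Replacing the Rademacher sum

Let $\hat w=\mathbb E[w(W^*)\mid\omega]$. By Jensen's inequality, $w(Y)\le\hat w$. We claim that
$$\big|\mathbb P(W^*\in A\mid\omega)-f_{\bar V}(Y)\big|\le C(\eta+\zeta)\,\hat w.\tag{23}$$

- If $\eta\le1/8$, then (21) shows that the hypotheses of Lemma 8 hold. Apply that lemma with $x=Y$, and then use Lemma 7 to replace $f_V$ by $f_{\bar V}$. This gives (23).
- If $\eta>1/8$, both terms on the left of (23) lie in $[0,C\hat w]$, and again (23) holds.

Take expectations in (23). Cauchy–Schwarz, (17) and (22) give
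$$|\mathbb P(W'\in A)-\mathbb Ef_{\bar V}(Y)|\le C\delta\,\mathrm e^{-\lambda r}.\tag{24}$$

### Step 5. Replacing $Y$

By (21) and Lemma 7, $\|\nabla^jf_{\bar V}\|\le Cw$ for $0\le j\le4$. Let $G$ be Gaussian with the mean and covariance of $Y$. By (20), $\mathbb Ef_{\bar V}(G)=f_\Sigma(\mu)$. Lemma 6 applies to $Y$ and $a'$ by (18). With (17), it gives
$$|\mathbb Ef_{\bar V}(Y)-f_\Sigma(\mu)|\le Csy\,\mathrm e^{-\lambda r}.\tag{25}$$
Finally, Lemma 7 and (19) give
$$|f_\Sigma(\mu)-f_I(0)|\le C(\|\Sigma-I\|+|\mu|)\,\mathrm e^{-\lambda r}\le Cs\,\mathrm e^{-\lambda r}.\tag{26}$$

Since $f_I(0)=\mathbb P(Z\in A)$ and $s\le512\delta$, adding (24)–(26) proves (16). This proves Theorem 3, and by (4) also Theorem 1. ∎

## 5. Proof of Corollary 2

(a) We may assume $\varepsilon<1$. Then only $s\le1$ matters in the definition of $\varepsilon$. For such $s$ we have $\mathbf 1\{x>1\}\le\psi_s(x)$, so $\nu(1)\le\varepsilon$. Take $y=1$ in Theorem 1 and use (5).

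(b), (c) Given $p>0$, put $c_p=c/(p+2)$ and $y=\max\{1,c_pR\}$.

- If $c_pR\le1$, then $(2y)^{1-cr/y}\le2\le2(c_pR)^{-p}$.
- If $c_pR>1$, then $cr/y=(p+2)(1-1/R)\ge p+1$, so $(2y)^{1-cr/y}\le(c_pR)^{-p}$.

In both cases, Theorem 1 gives
$$|\mathbb P(W\in A)-\mathbb P(Z\in A)|\le C_p\,\varepsilon R^{-p}+\nu(c_pR).$$
Part (c) follows from $\nu(c_pR)\le B_p(c_pR)^{-p}$.

For (b), take $p=3$ and let $\Lambda=\mathsf M\min\{|a|^2/R^2,|a|^3/R^3\}$. Then $\varepsilon R^{-3}\le\Lambda$ by (5), and $\nu(c_3R)\le c_3^{-3}\Lambda$. For the one-dimensional statement, use $A=(t,\infty)$ if $t\ge0$ and $A=(-\infty,t]$ if $t<0$. ∎

## 6. Sharpness

Take $md$ strata of size $\ell$, and assign $m$ of them to each standard basis vector $\mathbf e_l$ of $\mathbb R^d$. In a stratum assigned to $\mathbf e_l$, label the units $1,\dots,\ell$ and put
$$a_{ij}=\frac{\ell}{\sqrt{(\ell-1)m}}\Big(\mathbf 1\{i=1\}-\frac1\ell\Big)\Big(\mathbf 1\{j=1\}-\frac1\ell\Big)\mathbf e_l .$$
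This array is standardized. The coordinates $W_l$ of $W$ are independent standardized $\mathrm{Binomial}(m,1/\ell)$ variables.

**The exponent of $B_q$.** Let $d=1$ and $\ell=2$. Then $W$ has an atom of order $m^{-1/2}$. For $3\le q\le4$, $B_q^{1/(q-2)}$ has the same order. So Corollary 2(a) is attained up to a constant.

**The cubic decay.** Let $d=m=1$, $\ell\to\infty$ and $r=\sqrt{\ell-1}$. Then $B_3\sim\sqrt\ell$ and
$$\mathbb P(W\ge r)-\mathbb P(Z\ge r)\sim1/\ell\sim B_3/r^3 .$$
So the power $3$ in the bound $CB_3R^{-3}$ cannot be increased.

**The range of dimensions.** If $\max|a_{ij}|=O(\sqrt{d/n})$, then (6) gives $\Delta(W)\to0$ whenever $d=o(\sqrt n)$. The following example, in the spirit of the independent-coordinate example of [18], shows that this range cannot be enlarged.

Let $\ell=3$, so that $n=3md$ and $|a_{ij}|\le\sqrt{3d/n}$. Let $m,d\to\infty$ with $d/m=3d^2/n\to\theta\in(0,\infty)$. A Bernoulli$(1/3)$ variable has skewness $1/\sqrt2$. Hence, for each fixed $t$,
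$$\log\mathbb E\,\mathrm e^{tW_1}=\frac{t^2}2+\frac{t^3}{6\sqrt{2m}}+O(1/m).$$
By Lyapunov's central limit theorem,
$$d^{-1/2}\sum_l\big(\mathrm e^{W_l}-\sqrt{\mathrm e}\big)\ \Rightarrow\ N\big(\sqrt{\mathrm e\theta/72},\ \mathrm e^2-\mathrm e\big).$$
With $Z$ in place of $W$, the limit is $N(0,\mathrm e^2-\mathrm e)$. The probabilities of the convex set $\{x:\sum_l\mathrm e^{x_l}\le d\sqrt{\mathrm e}\}$ therefore have different limits for $W$ and $Z$. So $\Delta(W)$ does not tend to zero.

## References

1. V. Bentkus, A Lyapunov-type bound in $\mathbb R^d$, *Theory Probab. Appl.* 49 (2005), 311–323.
2. A. Bikelis, Estimates of the remainder term in the central limit theorem, *Litovsk. Mat. Sb.* 6 (1966), 323–346.
3. E. Bolthausen, An estimate of the remainder in a combinatorial central limit theorem, *Z. Wahrsch. Verw. Gebiete* 66 (1984), 379–386.
4. E. Bolthausen and F. Götze, The rate of convergence for multivariate sampling statistics, *Ann. Statist.* 21 (1993), 1692–1710.
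5. N. Chaidee, *Non-uniform bounds in normal approximation for matrix correlation statistics and independent bounded random variables*, Ph.D. thesis, Chulalongkorn University, 2005.
6. L. H. Y. Chen and X. Fang, On the error bound in a combinatorial central limit theorem, *Bernoulli* 21 (2015), 335–359.
7. X. Fang and A. Röllin, Rates of convergence for multivariate normal approximation with applications to dense graphs and doubly indexed permutation statistics, *Bernoulli* 21 (2015), 2157–2189.
8. A. N. Frolov, Esseen type bounds of the remainder in a combinatorial CLT, arXiv:1306.2236.
9. Z. Ling, The multivariate Berry–Esseen theorem with an absolute constant, arXiv:2611.02195.
10. S. V. Nagaev, Some limit theorems for large deviations, *Theory Probab. Appl.* 10 (1965), 214–235.
11. M. Raič, Multivariate normal approximation: permutation statistics, local dependence and beyond, talk, 2015; as cited in [17].
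12. M. Raič, A multivariate Berry–Esseen theorem with explicit constants, *Bernoulli* 25 (2019), 2824–2853.
13. B. Roos, On the accuracy in a combinatorial central limit theorem: the characteristic function method, *Theory Probab. Appl.* 67 (2022); arXiv:2004.11739.
14. L. Shi and P. Ding, Berry–Esseen bounds for design-based causal inference with possibly diverging treatment levels and varying group sizes, *Ann. Statist.* 54 (2026), 324–349.
15. P. Tian, F. Yang and P. Ding, Stratified permutational Berry–Esseen bounds and their applications to statistics, arXiv:2503.13986.
16. P. Tuvaandorj, A combinatorial central limit theorem for stratified randomization, preprint, 2024.
17. Y. Wang and X. Li, Rerandomization with diminishing covariate imbalance and diverging number of covariates, *Ann. Statist.* 50 (2022); arXiv:2109.02578.
18. M. Zhilova, Sharp and explicit Berry–Esseen inequalities over convex sets, arXiv:2611.13106.
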